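\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main-theorem}{Theorem A}

\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Malnormal Higman embeddings without $S$-machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Wagner's theorem that every finitely generated recursively presented group embeds in a finitely presented group as an undistorted malnormal subgroup with the congruence extension property, in a way that preserves decidability of the Word Problem. The proof starts from the classical theorems of Higman and Clapham and uses only elementary properties of amalgams and HNN extensions. Ol'shanskii's undistorted embedding theorem is reproved along the way.
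\end{abstract}

\maketitle

\section{Introduction}

Higman's embedding theorem places every finitely generated recursively presented group inside a finitely presented group, but says nothing about how it sits there. This article gives an elementary proof of the following refinement, due to Wagner \cite{Wagner}.

\begin{main-theorem}
Let $G$ be a finitely generated group. Then $G$ is recursively presented if and only if it is a subgroup of a group $H$ such that:
\begin{enumerate}
\item $H$ has a finite presentation;
\item $G$ is malnormal in $H$;
\item $G$ has the congruence extension property in $H$;
\item $G$ is undistorted in $H$;
\item $H$ has decidable Word Problem if and only if $G$ does.
\end{enumerate}
\end{main-theorem}

\subsection{Background}

A subgroup $G\leq H$ is \emph{malnormal} if $G\cap h^{-1}Gh=\{1\}$ whenever $h\in H\setminus G$. It has the \emph{congruence extension property} (CEP) if each normal subgroup of $G$ is the intersection of $G$ with a normal subgroup of $H$. When both groups are finitely generated, with word lengths $|\cdot|_G$ and $|\cdot|_H$, the subgroup is \emph{undistorted} if there is a constant $\kappa$ with $|g|_G\leq\kappa|g|_H$ for all $g\in G$. A linear bound in the other direction is automatic, so this says that the two lengths are equivalent on $G$.

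Condition (1) was obtained by Higman \cite{Higman}. Clapham \cite{Clapham} added (5), and Ol'shanskii \cite{O97} added (4). Birget, Ol'shanskii, Rips and Sapir \cite{BORS} combined (4) with a quantitative form of (5). Conditions (2) and (3) were first achieved in \cite{Wagner}, where (2) answers a question of Osin recorded by Sapir. That proof develops a `noisy' version of the $S$-machines of \cite{SBR} and analyzes circular and annular diagrams over the associated groups.

\subsection{Approach}

The only embedding theorems assumed here are those of Higman and Clapham, whose statements give no information about (2), (3) or (4). We start with an arbitrary finitely presented group $L$ containing $G$ and improve the embedding in two steps.

The first step produces a finitely presented group $E$ in which $G$ is undistorted and has the CEP. It is a form of Higman's `rope trick' (see \cite[Lemma IV.7.6]{LS}), in which a stable letter conjugates a subgroup $D$ to the graph of a homomorphism $\varphi:D\to G$. The new ingredient is a choice of $D$, built from three copies of $G$ in $G\times G$, for which $\varphi$ does not increase length, however distorted $G$ may be in $L$. Lengths were tracked through a rope trick before by Osin and Ould Houcine \cite[Section 3]{OO}, who assumed Ol'shanskii's theorem and obtained a quadratic bound for a center-preserving embedding.

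The rope trick involves a direct product, and so cannot by itself give malnormality (as noted in \cite{FFZ}). The second step therefore lifts $G$ to a malnormal subgroup of a finitely presented group $H$ that maps onto $E$. Conditions (3) and (4) pass to such a lift automatically. To build $H$, we adapt Wise's HNN version \cite{Wise} of the Rips construction \cite{Rips} (see also \cite[Section 1.3]{DR}, and \cite{BO} for a relatively hyperbolic version). This gives a group $\Gamma$ containing $G$ malnormally and an epimorphism $\Gamma\to E$ with finitely generated kernel $J$. All but finitely many defining relations of $\Gamma$ can be taken to be relations of $J$, so a second Higman embedding, attached along $J$, yields a finitely presented group. Malnormality survives because $J$ is normal and meets $G$ trivially.

\subsection{Organization of the article}

Section \ref{sec-prelim} collects the tools. Sections \ref{sec-initial} and \ref{sec-lift} carry out the two steps. Section \ref{sec-general} deduces (1)--(4), and Section \ref{sec-WP} deals with (5).

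\section{Preliminaries}\label{sec-prelim}

\subsection{The classical embedding theorems}

\begin{theorem}[Higman \cite{Higman}, Clapham \cite{Clapham}]\label{HC}
A finitely generated group is recursively presented if and only if it embeds in a finitely presented group. A finitely generated group with decidable Word Problem embeds in a finitely presented group with decidable Word Problem.
\end{theorem}

\subsection{Amalgams and HNN extensions}

We use the normal form theorems, including Britton's Lemma \cite[Chapter IV]{LS}, and the Bass--Serre tree \cite{Serre}. An HNN extension may have finitely many stable letters. Two routine consequences will be needed.

\begin{lemma}\label{pinch}
Let $E$ be an HNN extension of $B$. Suppose that $\mu:B\to[0,\infty)$ satisfies $\mu(bb')\leq\mu(b)+\mu(b')$ and is preserved by the isomorphisms between the associated subgroups. If $b=b_0\tau_1b_1\cdots\tau_nb_n$, where $b,b_0,\dots,b_n\in B$ and each $\tau_j$ is a stable letter or the inverse of one, then $\mu(b)\leq\sum_j\mu(b_j)$.
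\end{lemma}

\begin{proof}
If $n>0$, then by Britton's Lemma some $\tau_jb_j\tau_{j+1}$ is a pinch. It equals an element $b_j'\in B$ with $\mu(b_j')=\mu(b_j)$. Replacing $b_{j-1}\tau_jb_j\tau_{j+1}b_{j+1}$ by the single element $b_{j-1}b_j'b_{j+1}$ lowers $n$ and does not increase the sum. The statement follows by induction.
\end{proof}

\begin{lemma}\label{tree}
Let $Y$ be an HNN extension of $B$, or an amalgam with $B$ as a factor. Suppose that $G$ is malnormal in $B$ and has trivial intersection with every $B$-conjugate of an associated or amalgamated subgroup. Then $G$ is malnormal in $Y$.
\end{lemma}

\begin{proof}
Let $v$ be the base vertex of the Bass--Serre tree, with stabilizer $B$, and let $1\neq g\in G$. By hypothesis $g$ fixes no edge at $v$, so $v$ is its only fixed vertex. If $h^{-1}gh\in G$, then $g$ fixes $hv$. Hence $h\in B$, and so $h\in G$.
\end{proof}

\section{Initial Embedding}\label{sec-initial}

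Throughout this section, $G$ is a group with a finite generating set $A$, and $L$ is any finitely presented group containing $G$.

\subsection{An auxiliary group}

Let $C=G\times G$ and define embeddings $e_1,e_2,e_3:G\to C$ by
\[
e_1(g)=(g,1),\qquad e_2(g)=(1,g),\qquad e_3(g)=(g,g).
\]
Generate $C$ by $e_1(A)\cup e_2(A)$, so that $|(g,h)|_C=|g|_G+|h|_G$. For $i\neq j$, the coordinates of $e_i(u)e_j(v)$ are two of the three elements $u$, $v$, $uv$. So the triangle inequality gives
\begin{equation}\label{transverse}
|e_i(u)e_j(v)|_C\geq\max(|u|_G,|v|_G)\qquad(i\neq j).
\end{equation}

Take three copies $L_1,L_2,L_3$ of $L$, with isomorphisms $\lambda_i:L\to L_i$, and set
\[
K=(C*L_1*L_2*L_3)\big/\ncl{\,[e_i(G),L_i]: i=1,2,3\,}.
\]
Generate $K$ by the generators of $C$ together with finite generating sets of the $L_i$.

This group has a concrete description. Call a left coset of $e_i(G)$ in $C$ a \emph{line of type $i$}, with lines of different types always regarded as distinct. Let $W$ be the free product of copies $L_\ell$ of $L$, one for each line $\ell$, and write $f_\ell$ for the copy of $f\in L$ in $L_\ell$. Let $C$ act on $W$ by $cf_\ell c^{-1}=f_{c\ell}$. Then
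\[
K\cong W\rtimes C,\qquad\text{with } c\lambda_i(f)c^{-1}\longleftrightarrow f_\ell\ \text{ for }\ell=c\,e_i(G).
\]
Indeed, since $e_i(G)$ centralizes $L_i$ in $K$ and fixes the line $e_i(G)$, this rule and the identity on $C$ define mutually inverse homomorphisms. The retraction $K\to C$ shows that $|c|_K=|c|_C$ for $c\in C$.

Define homomorphisms $\theta_i:G\to K$ by $\theta_i(g)=\lambda_i(g)e_i(g)$, and let $D\leq K$ be generated by $\theta_1(A)\cup\theta_2(A)\cup\theta_3(A)$. Killing $C$ gives a homomorphism $K\to L_1*L_2*L_3$ that sends $\theta_i(g)$ to $\lambda_i(g)$. Therefore
\begin{equation}\label{free-product}
D=\theta_1(G)*\theta_2(G)*\theta_3(G)\cong G*G*G.
\end{equation}
Let $\varphi:D\to G$ be the homomorphism that sends $\theta_1(g)$ to $g$ and kills $\theta_2(G)$ and $\theta_3(G)$.

As for lamplighter groups, length in $K$ can be bounded below by the length of a path that has to visit prescribed places.

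\begin{lemma}\label{lines}
For every $d\in D$, we have $|\varphi(d)|_G\leq|d|_K$ and $|d|_D\leq2|d|_K$.
\end{lemma}

\begin{proof}
Assume $d\neq1$, and write $d=\theta_{i_1}(g_1)\cdots\theta_{i_n}(g_n)$ with $g_j\neq1$ and $i_j\neq i_{j+1}$. Put $p_0=1$ and $p_j=p_{j-1}e_{i_j}(g_j)$, and let $\ell_j$ be the line of type $i_j$ through $p_{j-1}$ and $p_j$. Then
\[
d=(g_1)_{\ell_1}\cdots(g_n)_{\ell_n}\cdot p_n.
\]
Consecutive lines have different types, so the $W$-component displayed here is in reduced form.

Now read a shortest word for $d$ in the generators of $K$ from left to right, and call the product of the $C$-letters read so far the \emph{position}. It starts at $1$ and ends at $p_n$. Each $L_i$-letter contributes to the $W$-component a factor from $L_\ell$, where $\ell$ is the line of type $i$ through the current position. The reduced form is obtained from the product of these factors by merging neighbors from the same $L_\ell$ and deleting trivial factors. Hence the position takes, in this order, some values $q_1\in\ell_1,\dots,q_n\in\ell_n$. Setting $q_0=1$, $q_{n+1}=p_n$ and $m_j=|q_j^{-1}q_{j+1}|_C$, we get
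\[
m_0+\dots+m_n\leq|d|_K.
\]

For $1\leq j\leq n$, write $q_j=p_{j-1}e_{i_j}(v_j)$ and $g_j=v_ju_j$, so that $p_j=q_je_{i_j}(u_j)$. Then
\[
q_j^{-1}q_{j+1}=e_{i_j}(u_j)\,e_{i_{j+1}}(v_{j+1}),
\]
where the first factor is absent for $j=0$ and the second for $j=n$. By \eqref{transverse},
\[
|g_j|_G\leq|v_j|_G+|u_j|_G\leq m_{j-1}+m_j\qquad(1\leq j\leq n).
\]
Summing over all $j$ gives $|d|_D\leq2|d|_K$. Finally, $\varphi(d)$ is the product of those $g_j$ with $i_j=1$. No two such indices are consecutive, so the sum over them uses each of $m_0,\dots,m_n$ at most once. Thus $|\varphi(d)|_G\leq|d|_K$.
\end{proof}

\subsection{The group $E$}

Let $E$ be the HNN extension of $K\times G$ with stable letters $t_1,t_2,t_3$ and relations
\begin{equation}\label{E}
\begin{aligned}
t_i^{-1}(e_i(g),1)\,t_i&=(1,g)&&(g\in G,\ i=1,2),\\
t_3^{-1}(d,1)\,t_3&=(d,\varphi(d))&&(d\in D).
\end{aligned}
\end{equation}
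We regard $G$ as the subgroup $1\times G$ of $E$, and generate $E$ by $A$, the generators of $K$, and the stable letters.

\begin{lemma}\label{E-fp}
The group $E$ is finitely presented.
\end{lemma}

\begin{proof}
Let $G=\gen{A\mid\mathcal R}$. For $a\in A$, denote the generators $(1,a)$, $(e_1(a),1)$, $(e_2(a),1)$ by $a_0,a_1,a_2$, and put $a_3=a_1a_2$. Fix a word in the generators of $L_i$ for each $\lambda_i(a)$, and read $\theta_i(a)$ as the word $\lambda_i(a)a_i$. For $r\in\mathcal R$, let $r_i$ be the result of substituting $a_i$ for each letter $a$ of $r$. Then $E$ is defined by the following relations, where $a,a'$ range over $A$:
\begin{enumerate}
\item[(a)] finite sets of defining relations for $L_1,L_2,L_3$;
\item[(b)] $a_1$ commutes with $a_2'$, $a_i$ commutes with the generators of $L_i$ for $i=1,2,3$, and $a_0$ commutes with the generators of $K$;
\item[(c)] $t_1^{-1}a_1t_1=a_0=t_2^{-1}a_2t_2$, $\ t_3^{-1}\theta_1(a)t_3=\theta_1(a)a_0$, and $t_3$ commutes with $\theta_2(a)$ and $\theta_3(a)$;
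\item[(d)] $r_0=r_1=r_2=1$ for all $r\in\mathcal R$.
\end{enumerate}

We derive (d) from the finitely many relations (a)--(c). Fix $r\in\mathcal R$. By (a), $r$ vanishes on the words $\lambda_i(a)$. So by (b), substituting $\theta_i(a)$ for each letter $a$ of $r$ yields $r_i$. Now (b) and (c) show that $t_3$ commutes with $r_2$ and $r_3$, and that $t_3^{-1}r_1t_3=r_1r_0$. But $r_3=r_1r_2$ by (b), so $t_3$ also commutes with $r_1$. Hence $r_0=1$. Since $r_1$ and $r_2$ are conjugate to $r_0$ by (c), they are trivial too.
\end{proof}

\begin{lemma}\label{E-length}
For every $g\in G$, we have $|g|_E=|g|_G$.
\end{lemma}

\begin{proof}
The function $\mu(k,g)=\max(|k|_K,|g|_G)$ on $K\times G$ is subadditive, and is at most $1$ on the generators and their inverses. For $i=1,2$ we have $\mu(e_i(g),1)=|g|_G=\mu(1,g)$, and Lemma \ref{lines} gives $\mu(d,\varphi(d))=|d|_K=\mu(d,1)$. Applying Lemma \ref{pinch} to a shortest word for $g$ in $E$, we obtain $|g|_G=\mu(1,g)\leq|g|_E$. The reverse inequality is clear.
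\end{proof}

\begin{lemma}\label{E-CEP}
The subgroup $G$ has the CEP in $E$.
\end{lemma}

\begin{proof}
Let $N\triangleleft G$, and write $g\mapsto\bar g$ for the quotient map $G\to Q=G/N$. Define $\bar K$ in the same way as $K$, with $Q\times Q$ and $e_i(Q)$ in place of $C$ and $e_i(G)$, but with the \emph{same} groups $L_i$. It retracts onto $Q\times Q$. For $g\in G$, put $\bar\theta_i(g)=\lambda_i(g)e_i(\bar g)$. Killing $Q\times Q$ shows, as in \eqref{free-product}, that the subgroups $\bar\theta_i(G)$ generate their free product $\bar D\cong G*G*G$. So there is a homomorphism $\bar\varphi:\bar D\to Q$ that sends $\bar\theta_1(g)$ to $\bar g$ and kills the other two factors.

The relations \eqref{E}, written for $Q$, $\bar D$ and $\bar\varphi$, therefore define an HNN extension $\bar E$ of $\bar K\times Q$. The natural map $K\times G\to\bar K\times Q$ extends, by $t_i\mapsto t_i$, to a homomorphism $E\to\bar E$. Since $\bar K\times Q$ embeds in $\bar E$, its kernel meets $G$ exactly in $N$.
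\end{proof}

\section{Malnormal Lifting}\label{sec-lift}

In this section, $E$ is any finitely presented group and $G\leq E$ is any finitely generated subgroup.

\subsection{The group $\Gamma$}

Fix a finite presentation $\gen{X\mid\mathcal T}$ of $E$, and let $P_0=G*F(X)$, where $F(X)$ is free on $X$. The natural epimorphism $P_0\to E$ is the identity on $G$. Since $P_0$ is finitely generated and $E$ is finitely presented, its kernel is the normal closure of a finite set $R$. Let $S=S^{-1}$ be a finite generating set of $P_0$.

Put $P=P_0*F(x,y)$, and let $\beta:P\to F(x,y)$ be the retraction that kills $P_0$. Let $(b_1,c_1),\dots,(b_n,c_n)$ be a list of the pairs
\[
(s,s),\qquad(sxs^{-1}x^{-1},1),\qquad(sys^{-1}y^{-1},1),\qquad(r,1)\qquad\quad(s\in S,\ r\in R).
\]
All of their entries lie in $\ker\beta$. The elements $w_i=x^iyx^{-i}$ freely generate a subgroup of $F(x,y)$, and $\beta(w_ib_i)=\beta(w_ic_i)=w_i$. Hence the subgroups
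\[
U=\gen{w_1b_1,\dots,w_nb_n},\qquad V=\gen{w_1c_1,\dots,w_nc_n}
\]
of $P$ are free on the displayed generators, and $\beta$ is injective on each of them. We may thus form the HNN extension
\[
\Gamma=\gen{P,\,t\mid t^{-1}w_ib_it=w_ic_i,\ i=1,\dots,n}.
\]
Let $J=\gen{x,y,t}\leq\Gamma$.

\begin{lemma}\label{Rips}
There is an epimorphism $\rho:\Gamma\to E$ with kernel $J$ that is the identity on $G$.
\end{lemma}

\begin{proof}
For a pair $(b_i,1)$, the defining relation reads $b_i=w_i^{-1}tw_it^{-1}\in J$. So $J$ contains $R$, as well as $sxs^{-1}$ and $sys^{-1}$ for all $s\in S$. For a pair $(s,s)$, the relation reads $sts^{-1}=w_i^{-1}tw_i\in J$. As $S=S^{-1}$, it follows that $J$ is normal in $\Gamma$. Setting $x=y=t=1$ in the presentation of $\Gamma$ gives $\Gamma/J=P_0/\ncl{R}=E$.
\end{proof}

\subsection{The group $H$}

The group $G$ is recursively presented. Hence so is $\Gamma$, and so is its finitely generated subgroup $J$. Let $M$ be any finitely presented group containing $J$, which exists by Theorem \ref{HC}, and set
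\[
H=\Gamma*_JM.
\]
Since $\rho$ kills $J$, it extends to a homomorphism $\pi:H\to E$ that kills $M$. Note that $\pi$ is the identity on $G$.

\begin{lemma}\label{H-fp}
The group $H$ is finitely presented.
\end{lemma}

\begin{proof}
As an extension of $J$ by $E=\gen{X\mid\mathcal T}$, the group $\Gamma$ has a presentation on the generators $X\cup\{x,y,t\}$ whose relations are:
\begin{enumerate}
\item[(a)] one relation expressing $zjz^{-1}$ as a word in $x,y,t$, for each $z\in X^{\pm1}$ and $j\in\{x,y,t\}$;
\item[(b)] one relation expressing each word of $\mathcal T$ as a word in $x,y,t$;
\item[(c)] all relations among $x,y,t$ that hold in $J$.
\end{enumerate}
Indeed, (a) and (b) suffice to rewrite any word with trivial image in $E$ as a word in $x,y,t$.

To present $H$, add a finite presentation of $M$ and three relations equating $x,y,t$ with words in the generators of $M$. These imply (c), and only finitely many relations remain once (c) is discarded.
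\end{proof}

\begin{lemma}\label{H-mal}
The subgroup $G$ is malnormal in $H$.
\end{lemma}

\begin{proof}
As a free factor, $G$ is malnormal in $P$. It lies in the normal subgroup $\ker\beta$, which meets $U$ and $V$ trivially, and so meets all of their $P$-conjugates trivially. By Lemma \ref{tree}, $G$ is malnormal in $\Gamma$. By Lemma \ref{Rips}, $J$ is normal in $\Gamma$ and $G\cap J=\{1\}$, so a second application of Lemma \ref{tree} shows that $G$ is malnormal in $H$.
\end{proof}

\section{Proof of Theorem A: General Case}\label{sec-general}

If $H$ exists, then $G$ is recursively presented by (1) and Theorem \ref{HC}.

Conversely, let $G$ be finitely generated and recursively presented. Choose a finitely presented group $L\geq G$ by Theorem \ref{HC}. Construct $E$ from $G\leq L$ as in Section \ref{sec-initial}, and then $\pi:H\to E$ from $G\leq E$ as in Section \ref{sec-lift}. Lemmas \ref{H-fp} and \ref{H-mal} give (1) and (2).

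Given $N\triangleleft G$, Lemma \ref{E-CEP} provides $N'\triangleleft E$ with $N'\cap G=N$. As $\pi$ is the identity on $G$, the normal subgroup $\pi^{-1}(N')$ of $H$ also meets $G$ in $N$. This is (3).

Let $\kappa$ bound the lengths in $E$ of the images of the generators of $H$. By Lemma \ref{E-length}, every $g\in G$ satisfies $|g|_G=|\pi(g)|_E\leq\kappa|g|_H$. This is (4).

If the Word Problem is undecidable in $G$, then it is undecidable in $H$, and (5) holds. It remains to show that if it is decidable in $G$, then $L$ and $M$ can be chosen so that it is decidable in $H$.

\section{Proof of Theorem A: Preserving the Word Problem}\label{sec-WP}

We recall two standard facts.

\begin{lemma}\label{algorithms}
Let all groups and subgroups in this statement be finitely generated.
\begin{enumerate}
\item[(a)] In a group with decidable Word Problem, membership in an undistorted subgroup is decidable.
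\item[(b)] An amalgam or HNN extension of groups with decidable Word Problem has decidable Word Problem, provided that membership in the amalgamated or associated subgroups is decidable in each of these groups.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), compare a word of length $n$ with all words of length at most $\kappa n$ in the generators of the subgroup, where $\kappa$ is the distortion constant. For (b), an element known to lie in one of the subgroups can be written in the generators of that subgroup by exhaustive search. So each reduction can be both detected and carried out, and the normal form theorem decides whether the resulting reduced word is trivial.
\end{proof}

\begin{lemma}\label{E-WP}
In Section \ref{sec-initial}, if $L$ has decidable Word Problem, then so does $E$.
\end{lemma}

\begin{proof}
The Word Problem is decidable in $G\leq L$, and so in $C$. Equality of lines is decidable as well, since an element of $C$ lies in $e_1(G)$, $e_2(G)$ or $e_3(G)$ exactly when it has, respectively, trivial second coordinate, trivial first coordinate, or equal coordinates. Hence reduced forms in $W$ can be computed, and the Word Problem is decidable in $K=W\rtimes C$ and in $K\times G$.

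The subgroups $e_1(G)\times1$, $e_2(G)\times1$ and $1\times G$ are retracts of $K\times G$, and so are undistorted. The subgroup $D\times1$ and the graph of $\varphi$ are undistorted because both project isomorphically onto $D$, which is undistorted in $K$ by Lemma \ref{lines}. Now apply Lemma \ref{algorithms}.
\end{proof}

\begin{lemma}\label{H-WP}
In Section \ref{sec-lift}, if $E$ has decidable Word Problem, then $M$ can be chosen so that $H$ does too.
\end{lemma}

\begin{proof}
The Word Problem is decidable in $G\leq E$, and so in the free product $P$. A reduced word of length $k$ in the $w_i$ retains $k$ letters $y^{\pm1}$ after free reduction. Applying $\beta$, we see that $U$ and $V$ are undistorted in $P$. By Lemma \ref{algorithms}, $\Gamma$ has decidable Word Problem, and hence so does $J$.

By Theorem \ref{HC}, $J$ lies in a finitely presented group with decidable Word Problem. Apply the construction of Section \ref{sec-initial} to this embedding and call the result $M$. By Lemmas \ref{E-fp}, \ref{E-length} and \ref{E-WP}, $M$ is finitely presented, contains $J$ undistorted, and has decidable Word Problem. So membership in $J$ is decidable in $M$. It is also decidable in $\Gamma$, because $J$ is the kernel of $\rho:\Gamma\to E$. Lemma \ref{algorithms}(b) now applies to $H=\Gamma*_JM$.
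\end{proof}

Suppose finally that $G$ has decidable Word Problem. By Theorem \ref{HC}, the group $L$ in Section \ref{sec-general} may be taken to have decidable Word Problem. Lemmas \ref{E-WP} and \ref{H-WP} then give a choice of $M$ for which $H$ has decidable Word Problem. Since (1)--(4) hold for every choice of $L$ and $M$, Theorem A is proved.\qed

\end{document}
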